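\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}

\begin{document}

\title[Thue--Morse continued fractions: a short proof]
{A short proof that the Thue--Morse continued fractions in
characteristic $2$ are quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bugeaud and Han proved that, in characteristic $2$, the Thue--Morse continued
fraction on two distinct non-constant polynomials $a$ and $b$ has degree $4$, and
they gave its equation. We show that a linear fractional transformation turns it
into the period-doubling continued fraction on $ab+a+b$ and $ab$. This leads to a
short, self-contained proof of their full theorem, in which no matrices,
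convergents or auxiliary infinite sums occur.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Christol's theorem \cite{Chr79}, the algebraic power series over a finite field
of characteristic $p$ are those whose coefficients form a $p$-automatic sequence;
we refer to \cite{AlSh03} for this notion. Partial quotients are less well
understood than coefficients. A real number with an automatic continued fraction
expansion is quadratic or transcendental \cite{Bu13}. For power series, Baum and
Sweet \cite{BaSw76} found in 1976 a cubic element of $\F_2((z^{-1}))$ with finitely
many distinct partial quotients, but Mkaouar \cite{Mka95} showed that these do not
form an automatic sequence. In contrast, when the partial quotients are drawn from
a finite set of independent indeterminates over $\F_p$, algebraicity implies
automaticity, though not conversely, by a recent result of Hu and Kalinin
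\cite{HuKa}.

Hu and Han \cite{HuHan} studied the continued fractions given by two classical
automatic sequences, with letters in $\F_2[z]$. In characteristic $2$, these
sequences can be defined as follows. The Thue--Morse sequence
$t_0t_1t_2\ldots=abbabaab\ldots$ on $(a,b)$ is given by
\begin{equation}\label{tm}
t_0=a,\qquad t_{2n}=t_n,\qquad t_{2n+1}=t_n+a+b,\qquad n\ge 0,
\end{equation}
and the period-doubling sequence $e_0e_1e_2\ldots=uvuuuvuv\ldots$ on $(u,v)$ by
\begin{equation}\label{pd}
e_{2n}=u,\qquad e_{2n+1}=e_n+u+v,\qquad n\ge 0.
\end{equation}
With computer assistance, they proved that the Thue--Morse continued fraction is
quartic when $\deg a+\deg b\le 7$.

Bugeaud and Han \cite{BuHan} removed the restriction on the degrees. They guessed
the quartic equation and verified it along a subsequence of the convergents, through
three inductions and a long expansion. They excluded degree $3$ by Diophantine
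approximation. Soon afterwards, Hu and Lasjaunias \cite{HuLas} treated the
period-doubling sequence by a much shorter induction on continuants. Hu \cite{Hu}
then placed the two sequences in two large families, and proved algebraicity for
each family by a separate matrix computation. The simplest earlier treatment of the
Thue--Morse case known to us is \cite[Example 1]{Hu}. There, an identity for a
product of eight $2\times2$ matrices is iterated, and the limit matrix is expressed
by means of an infinite product and an infinite sum, both algebraic. This shows that
the degree is at most $4$; the equation and the exact degree are not derived there.
(For \cite{BuHan,Hu,HuLas}, our descriptions and numbering follow the arXiv
versions.)

It is well known that the period-doubling sequence records where consecutive
Thue--Morse letters differ, and this fact motivates the families of \cite{Hu}.
Moreover, Hu and Lasjaunias observed that the two continued fractions, on the same
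letters, satisfy the same Riccati equation. The point of this note is that, after a
change of letters, one of them is simply a linear fractional transform of the other.
We have not found this identity in the literature. Its proof takes a few lines, and
it replaces all the matrix computations.

Section \ref{Res} contains the statements. The identity is proved in Section
\ref{prooflink}, the period-doubling continued fraction is treated in Section
\ref{proofpd}, and the theorem of Bugeaud and Han is deduced in Section
\ref{proofmain}. Section \ref{conc} records two by-products.

\section{Results}\label{Res}

Throughout, $K$ is a field of characteristic $2$, for instance $\F_2$. The field
$K((z^{-1}))$ carries the ultrametric absolute value $|f|=2^{\deg f}$. For pairs
$(a,b)$ and $(u,v)$ of distinct non-constant polynomials in $K[z]$, write
$$
\xi_{a,b}=[0;t_0,t_1,t_2,\ldots],\qquad \omega_{u,v}=[0;e_0,e_1,e_2,\ldots],
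$$
with $t_n$ and $e_n$ as in \eqref{tm} and \eqref{pd}. Our goal is the following
result, which is \cite[Theorem 2.1]{BuHan} together with the remark following it.

\begin{theorem}[Bugeaud and Han]\label{mainth}
For every pair $(a,b)$ of distinct non-constant polynomials in $K[z]$, the series
$\xi_{a,b}$ has degree exactly $4$ over $K(z)$. It is a root of
$A_4X^4+A_3X^3+A_2X^2+A_1X+A_0$, where
\begin{align*}
A_0&=b(a+b)(a^2b^2+a^2+b^2)+a^2b^4,\\
A_1=A_3&=ab(a+b)(a^2b^2+a^2+b^2),\\
A_2&=a^2b^2(a^2b^2+a^2+b^2),\\
A_4&=a(a+b)(a^2b^2+a^2+b^2)+a^2b^4.
\end{align*}
\end{theorem}

The identity announced in the introduction reads as follows.

\begin{theorem}\label{link}
With $a$ and $b$ as above, put $u=ab+a+b$ and $v=ab$. Then
$$
\frac{u\,\xi_{a,b}}{1+\xi_{a,b}}=b+1+\omega_{u,v}
=[b+1;u,v,u,u,u,v,u,v,\ldots].
$$
\end{theorem}

Note that $u$ and $v$ are distinct and non-constant, since $0<|a+b|<|ab|$.
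Theorem \ref{link} reduces Theorem \ref{mainth} to the next statement.

\begin{proposition}[Hu and Lasjaunias]\label{pdth}
For every pair $(u,v)$ of distinct non-constant polynomials in $K[z]$, the series
$\omega_{u,v}$ has degree exactly $4$ over $K(z)$. It is a root of
$$
F_{u,v}(X)=X^4+uvX^2+uv(u+v)X+uv+v^2+1.
$$
\end{proposition}

This is \cite[Theorem 1.1 and Remarks 1, 2]{HuLas}, where it is stated for
$1/\omega_{u,v}$. We do not rely on that paper. We prove the proposition by a
different argument, based on the behaviour of $\omega_{u,v}$ and $F_{u,v}$ under
the change of letters $(u,v)\mapsto(uv,u^2)$.

From the theory of continued fractions we need only the algorithm itself: if $c_n$
are polynomials and $\beta_n$ are non-zero power series such that
\begin{equation}\label{algo}
|\beta_n|<1\quad\text{and}\quad 1/\beta_n=c_n+\beta_{n+1},\qquad n\ge0,
\end{equation}
then $\beta_0=[0;c_0,c_1,c_2,\ldots]$.

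\section{Proof of Theorem \ref{link}}\label{prooflink}

We read the partial quotients two at a time. For $n\ge0$, put
$$
\xi_n=[0;t_{2n},t_{2n+1},t_{2n+2},\ldots],\qquad
\beta_n=\frac{u\,\xi_n}{1+\xi_n}+t_{2n+1}+1.
$$
Fix $n$ and write $x=t_{2n}+1$, $y=t_{2n+1}+1$ and $r=\xi_{n+1}+1$. As
$\{t_{2n},t_{2n+1}\}=\{a,b\}$, we have $xy=u+1$. Therefore
$$
\frac{\xi_n}{1+\xi_n}=\cfrac{1}{x+\cfrac{1}{y+r}}=\frac{y+r}{u+xr},
\qquad
\beta_n=\frac{u(y+r)+y(u+xr)}{u+xr}=\frac{r}{u+xr}.
$$
Since $|r|=1$ and $|x|<|u|$, this gives $|\beta_n|=1/|u|<1$. It also gives the
first of the equalities
$$
\frac1{\beta_n}=\frac ur+t_n+1,\qquad
\beta_{n+1}=\frac ur+v+t_{n+1}+1.
$$
The second one is the definition of $\beta_{n+1}$, because $u+t_{2n+3}=v+t_{n+1}$.
Hence \eqref{algo} holds with
$$
c_n=v+t_n+t_{n+1}.
$$
From \eqref{tm} and $a+b=u+v$ we get $c_{2n}=u$ and $c_{2n+1}=c_n+u+v$. These are
the relations \eqref{pd}, so $\beta_0=\omega_{u,v}$, as claimed. \qed

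\section{Proof of Proposition \ref{pdth}}\label{proofpd}

Again we read the partial quotients two at a time. The next lemma is a case of the
classical contraction of a continued fraction (see \cite{Wall}), which takes a very
simple form in characteristic $2$.

\begin{lemma}\label{half}
We have $\omega_{uv,u^2}=u\,\omega_{u,v}+1$.
\end{lemma}

\begin{proof}
Put $\omega_n=[0;e_{2n},e_{2n+1},\ldots]$ and $\beta_n=u\omega_n+1$. Since
$e_{2n}=u$, we have $\omega_n=s/(us+1)$ with $s=e_{2n+1}+\omega_{n+1}$. Thus
$$
1/\beta_n=us+1=ue_{2n+1}+\beta_{n+1},
$$
and $|\beta_n|<1$ because $|us|>1$. By \eqref{algo},
$\beta_0=[0;ue_1,ue_3,ue_5,\ldots]$. Finally, $ue_{2n+1}$ equals $uv$ if $e_n=u$,
and $u^2$ if $e_n=v$. So these partial quotients form the period-doubling sequence
on $(uv,u^2)$.
\end{proof}

\subsection{The equation}
The polynomial $F_{u,v}$ transforms in the same way:
\begin{equation}\label{cov}
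F_{uv,u^2}(uX+1)=u^4F_{u,v}(X).
\end{equation}
Indeed, the left-hand side is
$$
(u^4X^4+1)+u^3v(u^2X^2+1)+u^4v(u+v)(uX+1)+u^3v+u^4+1,
$$
in which the terms $1$ and $u^3v$ cancel in pairs. Now put
$$
H(u,v)=\max\{|u|,|v|\},\qquad
\rho(u,v)=\frac{|F_{u,v}(\omega_{u,v})|}{H(u,v)^4}.
$$
As $|\omega_{u,v}|<1$ and the coefficients of $F_{u,v}$ have total degree at most
$3$ in $u$ and $v$, we have $\rho\le 1/H$ for every pair. Replacing $(u,v)$ by
$(uv,u^2)$ multiplies $H$ by $|u|\ge2$ and, by Lemma \ref{half} and \eqref{cov},
leaves $\rho$ unchanged. Repeating this replacement makes $H$ arbitrarily large.
Hence $\rho=0$, that is, $F_{u,v}(\omega_{u,v})=0$.

\subsection{The degree}
Write $\omega=\omega_{u,v}$ and $d=u+v\ne0$, and define $\delta$ in $K(z,\omega)$
by
\begin{equation}\label{d1}
\omega^2=d\delta+u\omega+1.
\end{equation}
Using first $F_{u,v}(\omega)=0$ and then \eqref{d1}, we find
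$$
d^2\delta^2=\omega^4+u^2\omega^2+1=d(u\omega^2+uv\omega+v)=d^2(u\delta+u\omega+1),
$$
so that
\begin{equation}\label{d2}
\delta^2=u\delta+u\omega+1.
\end{equation}
The sum of \eqref{d1} and \eqref{d2} is $\delta^2+\omega^2=v\delta$. The square of
\eqref{d2} therefore reads
\begin{equation}\label{tri}
\delta^4+c\delta+1=0,\qquad\text{where } c=u^2v\notin K.
\end{equation}

Suppose that $X^4+cX+1$ is reducible over $K(z)$. By Gauss's lemma, it is a product
of two monic factors of positive degree over $K[z]$, and their constant terms lie
in $K^*$. A factor $X+g$ gives $c=g^3+g^{-1}\in K$. A factorization
$(X^2+fX+g)(X^2+hX+g^{-1})$ gives $h=f$ and $f^2=g+g^{-1}$, so $f\in K$ and again
$c\in K$. Both cases are impossible. Thus $\delta$ has degree $4$ over $K(z)$. Since
it lies in $K(z,\omega)$ and $F_{u,v}(\omega)=0$, the degree of $\omega$ is $4$ as
well. \qed

\section{Proof of Theorem \ref{mainth}}\label{proofmain}

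Write $\xi=\xi_{a,b}$, $u=ab+a+b$, $v=ab$ and $d=u+v=a+b$. By Theorem \ref{link},
the fields $K(z,\xi)$ and $K(z,\omega_{u,v})$ coincide. So $\xi$ has degree $4$, by
Proposition~\ref{pdth}.

It remains to change the variable in $F_{u,v}$. Since $u^2=a^2b^2+a^2+b^2$ and
$bd=v+b^2$, the coefficients in the theorem are
$$
A_0=u^2v+b^2d^2,\qquad A_1=A_3=u^2vd,\qquad A_2=u^2v^2,\qquad A_4=A_0+u^2d^2.
$$
Moreover,
$$
F_{u,v}(b+1)=uv(b^2+bd+d)+(b^2+v)^2=u^2v+b^2d^2=A_0.
$$
With $Y=u\xi/(1+\xi)$, Theorem \ref{link} and Proposition \ref{pdth} thus give
$$
0=F_{u,v}(Y+b+1)=Y^4+uvY^2+uvdY+A_0.
$$
Multiplying by $(1+\xi)^4$, we obtain
\begin{align*}
0&=u^4\xi^4+u^3v(\xi^2+\xi^4)+u^2vd(\xi+\xi^2+\xi^3+\xi^4)+A_0(1+\xi^4)\\
&=(A_0+u^2d^2)\,\xi^4+u^2vd\,\xi^3+u^2v^2\,\xi^2+u^2vd\,\xi+A_0,
\end{align*}
which is the required equation. \qed

\section{Concluding remarks}\label{conc}

We keep the notation $u=ab+a+b$ and $v=ab$.

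\subsection{Exchanging the letters}
The polynomials $u$ and $v$ are symmetric in $a$ and $b$. Adding the identities of
Theorem \ref{link} for $(a,b)$ and for $(b,a)$ eliminates $\omega_{u,v}$ and yields
$$
\frac{\xi_{a,b}+\xi_{b,a}}{1+\xi_{a,b}\,\xi_{b,a}}=\frac1a+\frac1b.
$$

\subsection{A closed form}
By \eqref{d1} and Lemma \ref{half}, we have $|\delta|<1$. Hence \eqref{tri}, written
as $\delta=(1+\delta^4)/c$, can be solved by iteration. Together with \eqref{d2} and
Theorem \ref{link}, this gives
$$
\frac{\xi_{a,b}}{1+\xi_{a,b}}=\frac{b+1+\delta}{u}+\frac{1+\delta^2}{u^2},
\qquad
\delta=\sum_{k\ge1}(u^2v)^{-(4^k-1)/3}.
$$
Expressions for the Thue--Morse continued fraction in terms of series of this type
appear in \cite[Section 6.1]{BuHan} and \cite[Example 1]{Hu}.

\end{document}
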